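# Optimal field layouts for separable autoregressive errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a single rectangular field with $t$ treatments, average replication $r$, and errors that follow a separable first-order autoregression. No restriction is put on the competing designs. As $r\to\infty$, we show that A- and D-optimal designs fall short of the trace bound by a relative amount of exact order $\min\{(t/r)^{1/2},r^{-1/3}\}$. When $t\to\infty$ and $t^3/r$ tends to zero or to infinity, we obtain the sharp constant and designs that attain it. These designs are patchworks of two-treatment chessboards. In the second case, they remain asymptotically optimal when row and column effects are added.

## 1. Introduction

In field experiments, responses on neighbouring plots are usually positively correlated, so the precision of treatment comparisons depends on the layout as well as on the replications. For plots in a line, Kiefer and Wynn (1984) obtain optimal designs under autoregressive errors. For plots in a plane, the problem is studied by Kiefer and Wynn (1981), Martin (1982, 1986), Gill and Shukla (1985) and Morgan and Uddin (1991).

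The error model most often used in variety trials is the doubly geometric process, also written AR1$\times$AR1; see Gilmour, Cullis and Verbyla (1997). Under this model, the trace of the information matrix is lowered by equal treatments on adjacent plots and raised by equal treatments on diagonal neighbours [Martin (1986)].

Uddin and Morgan (1997) obtain universally optimal designs for this process when the blocks have two columns. Chauhan (2000) treats other rectangular blocks by means of semi-balanced arrays. In both cases, balance between treatments is obtained by using many blocks.

For a single field and two treatments, Morgan and Uddin (2003) show that the chessboard is optimal in most of the settings that they consider, and Uddin (2008) enumerates small fields. With more treatments, layouts are found by computer search; see, for example, Butler, Smith and Cullis (2014). To our knowledge, neither the optimal value nor the form of an optimal design has been determined, even asymptotically. The difficulty is that a large trace needs large chessboard patches, whereas balance needs every treatment to meet many others.

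For cross-over and interference models, Kushner (1997), Kunert and Martin (2000) and Bailey and Druilhet (2014) write a Schur complement as a minimum, and so reduce the design problem to separate classes of sequences. We use the same device, although a single field has no independent sequences. The argument has three steps:

1. dividing the pairs of adjacent plots into classes according to their treatments (Section 3.2);
2. using the minimum representation to bound the criterion by a sum over these classes (Sections 3.3 and 4.1);
3. optimising each term by an isoperimetric inequality, and finding layouts for which almost all terms are optimal (Sections 4.1 and 5).

In this paper, we solve the single-field problem asymptotically for large replication. Theorem 9 gives the exact order of the smallest loss of information for every $t$. It gives the constant except when $t$ is bounded or of order $r^{1/3}$. We do not determine optimal designs for a fixed small replication.

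## 2. The designs and the model

The field has $a_1$ rows and $a_2$ columns, and $N=a_1a_2$ plots. A design $d$ gives one of $t\ge2$ treatments to each plot $x=(i,j)$, and uses every treatment. Denote by $r_u$ the replication of treatment $u$, and put $r=N/t$, which need not be an integer. The model is

$$y_x=\tau_{d(x)}+\varepsilon_x,\qquad \operatorname{Cov}(\varepsilon_{(i,j)},\varepsilon_{(i',j')})=\frac{\sigma^2\rho_1^{|i-i'|}\rho_2^{|j-j'|}}{(1-\rho_1^2)(1-\rho_2^2)},\tag{1}$$

where $0<\rho_1,\rho_2<1$ are known. Row and column effects are added in Section 5.4.

In vector notation, $Y=X\tau+\varepsilon$ and $\operatorname{Var}(\varepsilon)=\sigma^2W^{-1}$, where $W=W_1\otimes W_2$. The matrix $W_l$ is tridiagonal, with diagonal $(1,1+\rho_l^2,\dots,1+\rho_l^2,1)$ and off-diagonal entries $-\rho_l$. Put

$$w_1=\rho_1(1+\rho_2^2),\quad w_2=\rho_2(1+\rho_1^2),\quad \gamma=\rho_1\rho_2,$$

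$$\nu=2(w_1+w_2),\quad \mu=(1+\rho_1^2)(1+\rho_2^2)+4\gamma .$$

Then $\mu\pm\nu=(1\pm\rho_1)^2(1\pm\rho_2)^2$. The absolute row sums of $W$ are at most $\mu+\nu$. Gershgorin's theorem, applied to each factor, gives

$$(\mu-\nu)I\le W\le(\mu+\nu)I .\tag{2}$$

Let $\mathbf 1$ be a vector of ones, $J=\mathbf 1\mathbf 1'$ and $Q=I_t-J/t$. The information matrix for treatment contrasts under generalised least squares is

$$C=M-T,\qquad\text{where } M=X'WX \text{ and } T=M\mathbf 1\mathbf 1'M/(\mathbf 1'M\mathbf 1).$$

Its Moore–Penrose inverse is $QM^{-1}Q$. Denote by $\Phi_A(d)$ and $\Phi_D(d)$ the harmonic and geometric means of the $t-1$ nonzero eigenvalues of $C$. The average variance of the estimated pairwise differences is $2\sigma^2/\Phi_A(d)$.

Lemma 1 will show that both means are at most

$$\lambda=r\Bigl(\mu+\frac{\nu}{t-1}\Bigr).$$

For $c\in\{A,D\}$, we therefore define the *loss* of $d$ by $\Delta_c(d)=\log\{\lambda/\Phi_c(d)\}$. Note that $\Delta_A\ge\Delta_D$.

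Throughout, $3\le a_1\le a_2\le Ka_1$, where $K$, $\rho_1$ and $\rho_2$ are fixed. Limits are taken along sequences of $(a_1,a_2,t)$ with $r\to\infty$. Implied constants may depend on $K$, $\rho_1$ and $\rho_2$.

## 3. Information matrices for treatment contrasts

### 3.1. The trace bound

A *link* is a pair of plots that share a side. A *diagonal* is a pair of plots that share only a corner. Such a pair is *like* if its plots have the same treatment, and *unlike* otherwise. Denote by $L$ the number of like links and by $U$ the number of unlike diagonals. There are $B=2(a_1+a_2-2)$ border plots, and the other plots are called *inner*. There are $2N-a_1-a_2$ links. Put $w_0=\min(\rho_1,\rho_2)$.

**Lemma 1.** *For any vector $z$ indexed by the plots,*

$$z'Wz=\sum_x\mu_xz_x^2-2\sum_{\text{links }xy}w_{xy}z_xz_y-\gamma\sum_{\text{diagonals }xy}(z_x-z_y)^2 .\tag{3}$$

*Here $\mu_x=\mu$ for inner plots and $0<\mu_x\le\mu-2\gamma$ for border plots. The weight $w_{xy}$ is $w_1$ or $w_2$ according to the direction of the link, except along the border, where it is $\rho_1$ or $\rho_2$. Moreover, for any design,*

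$$(t-1)\lambda-\operatorname{tr}C\ge2\gamma(U+B)+2w_0L .\tag{4}$$

*Proof.* The off-diagonal entries of $W$ are $-w_{xy}$ on links, $\gamma$ on diagonals and zero elsewhere. Writing $2z_xz_y=z_x^2+z_y^2-(z_x-z_y)^2$ on diagonals gives (3), since an inner plot lies on four diagonals and a border plot on at most two. Applying (3) to the columns of $X$, we have

$$\operatorname{tr}M=\sum_x\mu_x-2\sum_{\text{like links}}w_{xy}-2\gamma U .\tag{5}$$

By the Cauchy–Schwarz inequality and (2), $\operatorname{tr}T\ge\mathbf 1'M\mathbf 1/t\ge(\mu-\nu)r$. Since $(t-1)\lambda=\mu N-(\mu-\nu)r$, we obtain (4). ∎

### 3.2. Classes of links

Give the point $(i,j)$ the coordinates $p=i+j$ and $q=i-j$. The midpoints of the links of the infinite grid then form the square lattice $(\mathbb Z+\frac12)^2$. We say that two links *touch* if they are neighbours in this lattice. This means that they are perpendicular and share a plot, so their other ends form a diagonal.

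For $u\ne v$, the *class* $E_{uv}$ is the set of links whose plots have treatments $u$ and $v$. Denote by $n_{uv}$ its size and by $h_{uv}$ its total weight. Let $b_{uv}$ be the number of touching pairs $(e,e')$ with $e\in E_{uv}$ and $e'\notin E_{uv}$, where $e'$ may be outside the field. Finally, let $\ell_{uv}$ be the number of diagonals with treatments $u$ and $v$, and put $\ell_u=\sum_{v\ne u}\ell_{uv}$, so that $\sum_u\ell_u=2U$.

**Lemma 2.** *For any design and any set $\mathcal T$ of treatments, we have:*

$$b_{uv}\ge4\sqrt{n_{uv}};\tag{6}$$

$$|h_{uv}-\nu n_{uv}/4|\le\nu b_{uv}/2;\tag{7}$$

$$\sum_{u<v;\ u,v\in\mathcal T}b_{uv}\le2\sum_{u\in\mathcal T}\ell_u+2B .\tag{8}$$

*Proof.* Formula (6) is the usual isoperimetric inequality for the square lattice. If $E_{uv}$ meets $\alpha$ rows and $\beta$ columns of the lattice, then $n_{uv}\le\alpha\beta$ and $b_{uv}\ge2(\alpha+\beta)$.

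Touching links have different directions. Counting the touching pairs inside $E_{uv}$ from each direction shows that the numbers of its links in the two directions differ by at most $b_{uv}/4$. Each link along the border touches two links outside the field, so $E_{uv}$ contains at most $b_{uv}/2$ such links. These two effects move $h_{uv}$ away from $\nu n_{uv}/4$ by at most $\nu b_{uv}/16$ and $\nu b_{uv}/4$, respectively. This proves (7).

In (8), at most $2B$ pairs have $e'$ outside the field. Any other pair has the form $e=xy$, $e'=xy'$, with $d(y)\in\mathcal T$ and $d(y')\ne d(y)$. Given $y$ and $y'$, there are two choices for $x$. ∎

### 3.3. The extremal representation

Put $\bar M=M/(\mu r)$, and

$$G_A=t^{-1}\operatorname{tr}\bar M^{-1}-1,\qquad G_D=-t^{-1}\log\det\bar M .$$

The information on one parameter has the extremal representation [Gaffke (1987), Pukelsheim (1993)]

$$1/(\bar M^{-1})_{uu}=\min\{f'\bar Mf: f(u)=1\}.$$

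**Lemma 3.** *Let $F$ be a $t\times t$ matrix with unit diagonal and columns $f_u$, and assume that $F$ is triangular if $c=D$. Then*

$$tG_c\ge-\sum_u\log(f_u'\bar Mf_u).\tag{9}$$

*Moreover, as $t\to\infty$, uniformly over all designs,*

$$\Delta_A=\log(1+G_A)+O(1/t),\qquad\Delta_D=\frac{t}{t-1}G_D+O(1/t).\tag{10}$$

*Proof.* For $c=A$, use the extremal representation and $1/x-1\ge-\log x$. For $c=D$, apply Hadamard's inequality to $F'\bar MF$, which has the same determinant as $\bar M$.

By (2),

$$\mathbf 1'M^{-1}\mathbf 1\le(\mu-\nu)^{-1}\sum_ur_u^{-1}\le\frac{\mu+\nu}{\mu-\nu}\operatorname{tr}M^{-1}.$$

Hence $\operatorname{tr}(QM^{-1}Q)=\{1+O(1/t)\}\operatorname{tr}M^{-1}$. The product of the nonzero eigenvalues of $C$ is $t\det M/(\mathbf 1'M\mathbf 1)$, and $\mathbf 1'M\mathbf 1/N$ lies between $\mu-\nu$ and $\mu+\nu$. Since $\lambda=\mu r\{1+O(1/t)\}$, formula (10) follows. ∎

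## 4. Lower bounds for the loss

### 4.1. Many treatments

Put $\kappa_A=1$ and $\kappa_D=1/2$, and define

$$k_c=2\Bigl(\frac{\gamma\mu r}{\kappa_c\nu^2}\Bigr)^{1/3},\qquad\psi_c=\frac{6\gamma}{\mu k_c}=3\Bigl(\frac{\kappa_c\gamma^2\nu^2}{\mu^4r}\Bigr)^{1/3}.\tag{11}$$

The following proposition gives a lower bound and describes the designs that attain it.

**Proposition 4.** *If $t^3/r\to\infty$, then every sequence of designs satisfies $\Delta_c\ge\{1-o(1)\}\psi_c$. If in addition $\Delta_c\sim\psi_c$, then, for each $\epsilon>0$, all but $o(N)$ links lie in classes with*

$$|n_{uv}/k_c^2-1|\le\epsilon\quad\text{and}\quad b_{uv}\le4(1+\epsilon)\sqrt{n_{uv}} .\tag{12}$$

*Proof.* Fix $0<\eta\le1/10$. Call treatment $u$ *heavy* if $r_u>(1+\eta)r$, and *light* otherwise. If $u\ne v$ are both light and $b_{uv}<\eta n_{uv}$, put

$$g_{uv}=\min\{\eta,\ \nu n_{uv}/(4\mu r)\}.$$

In all other cases put $g_{uv}=0$. We apply (9) with $f_u(u)=1$ and $f_u(v)=g_{uv}$ for $v\neq u$, except that $f_u(v)=0$ for $v<u$ when $c=D$.

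Let $u$ be light. The vector $Xf_u$ is nonnegative, so we may discard any of the link and diagonal terms in (3). This gives

$$f_u'Mf_u\le\mu r_u-\sum_v\{2g_{uv}h_{uv}-(1+\eta)\mu rg_{uv}^2\}-\gamma(1-\eta)^2\ell_u-2w_0L_u .$$

Here $L_u$ is the number of like links with treatment $u$, and the sum is over the $v\ne u$ with $f_u(v)>0$. For such $v$, formula (7) gives $h_{uv}\ge(1-2\eta)\nu n_{uv}/4$. Since $\mu rg_{uv}\le\nu n_{uv}/4$, the expression in braces is at least $(1-5\eta)g_{uv}\nu n_{uv}/4$. In (9) we use $-\log x\ge1-x$ for these treatments.

If $u$ is heavy, then $f_u'\bar Mf_u=\bar M_{uu}\le y$, where $y=r_u/r>1+\eta$. We use

$$-\log y\ge1-y+(y-1)^2/(2y)\ge1-y+\eta^2y/8 .$$

Now add over all treatments, noting that $\sum_u(1-r_u/r)=0$ and that each pair $\{u,v\}$ is counted $2\kappa_c$ times. Applying (8) to the set of light treatments, we obtain

$$\mu NG_c\ge(1-5\eta)\sum_{u<v\text{ light}}\Bigl(\frac\gamma2b_{uv}+\frac{\kappa_c\nu}2g_{uv}n_{uv}\Bigr)+2w_0\sum_{u\text{ light}}L_u+\frac{\mu\eta^2}8\sum_{u\text{ heavy}}r_u-\gamma B .\tag{13}$$

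Call a class *regular* if $0<g_{uv}<\eta$, and let $H$ be the number of links that are in no regular class. Each of these $H$ links has a heavy end, or is like, or lies in a class with $b_{uv}\ge\eta n_{uv}$ or $g_{uv}=\eta$. At most $4\sum_{u\text{ heavy}}r_u$ links have a heavy end. So in each case the link contributes at least a constant $\delta_\eta>0$ to the right-hand side of (13). Since $\kappa_c\nu^2/(8\mu r)=\gamma/k_c^3$, we have

$$\mu NG_c\ge(1-5\eta)\frac\gamma{k_c}\sum_{\text{regular}}n_{uv}\varphi_{uv}+\delta_\eta H-\gamma B,\qquad\varphi_{uv}=\frac{k_cb_{uv}}{2n_{uv}}+\frac{n_{uv}}{k_c^2}.\tag{14}$$

By (6),

$$\varphi_{uv}\ge\frac{2k_c}{\sqrt{n_{uv}}}+\frac{n_{uv}}{k_c^2}\ge3.$$

Also, $\delta_\eta\ge3\gamma/k_c$ for large $r$, and $B=O(\sqrt N)=o(N/k_c)$. There are $2N-o(N)$ links, so $G_c\ge\{1-5\eta-o(1)\}\psi_c$. As $1/t=o(\psi_c)$ and $\eta$ is arbitrary, (10) gives the lower bound.

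If $\Delta_c\sim\psi_c$, then $G_c\sim\psi_c$. Hence (14) gives $H=o(N)$ and

$$\sum_{\text{regular}}n_{uv}(\varphi_{uv}-3)\le\{O(\eta)+o(1)\}N.$$

For a class that violates (12), $\varphi_{uv}-3$ exceeds a positive constant depending only on $\epsilon$. Letting $\eta\to0$ completes the proof. ∎

### 4.2. Few treatments

**Proposition 5.** *If $t^3/r$ is bounded, then every sequence of designs satisfies $\liminf\,(r/t)^{1/2}\Delta_D>0$. If $t\to\infty$ and $t^3/r\to0$, then this lower limit is at least $2\gamma/\mu$.*

*Proof.* Note that $(t/r)^{1/2}=t/\sqrt N\to0$. Passing to a subsequence, we may assume that $\Delta_D=O(t/\sqrt N)$, and that $t$ is constant or tends to infinity.

Let $x_1,\dots,x_{t-1}$ be the nonzero eigenvalues of $C/\lambda$. Then

$$(t-1)\Delta_D=\sum_i(1-x_i)+\sum_i(x_i-1-\log x_i).\tag{15}$$

The second sum is nonnegative, and the first is bounded below by means of (4). Using $(t-1)\lambda\le\mu N$, and then (6) and (8), we have

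$$\Delta_D\ge\frac{2\gamma(U+B)+2w_0L}{\mu N}\ge\frac{2\gamma}{\mu N}\max\Bigl(B,\ \sum_{u<v}\sqrt{n_{uv}}\Bigr).\tag{16}$$

Since $B\ge2\sqrt N$, this settles the case of constant $t$.

Suppose that $t\to\infty$. By (16), $U+B+L=o(N)$. The second sum in (15) is $O(\zeta^2)$, where $\zeta=(t^3/r)^{1/4}$ is bounded. So the $x_i$ are bounded, and the Frobenius norm satisfies

$$\|C-\lambda Q\|_F=O(r\zeta).\tag{17}$$

For $u\ne v$ we have $C_{uv}=-h_{uv}+\gamma\ell_{uv}-T_{uv}$. Therefore, by (7) and (8),

$$\sum_{u\ne v}|\nu n_{uv}/4+C_{uv}+T_{uv}|=o(N).\tag{18}$$

The entries of $W\mathbf 1$ are positive and bounded, and equal $\mu-\nu$ at inner plots. In particular, $T_{uv}\ge0$.

For a constant $K_1$, there are at most $2t^2/K_1$ classes with $n_{uv}>K_1r/t$. By (17), (18) and the Cauchy–Schwarz inequality, they contain $O(N/K_1+N/\sqrt{K_1})+o(N)$ links in all. So, if $K_1$ is large, at least $N$ links eventually lie in the other classes. This gives $\sum_{u<v}\sqrt{n_{uv}}\ge t\sqrt{N/K_1}$, and the first assertion follows from (16).

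Finally, suppose that $\zeta\to0$. We have $\mu r_u\ge M_{uu}\ge C_{uu}$, and the diagonal entries of $\lambda Q$ equal $\mu r-(\mu-\nu)r/t$. So (17) gives

$$\sum_u|r_u-r|=2\sum_u(r-r_u)_+=o(N).$$

Consequently, $\sum_{u,v}|T_{uv}-(\mu-\nu)r/t|=o(N)$. By (17) again, $\sum_{u\ne v}|C_{uv}+\lambda/t|=o(N)$. Since $\lambda-(\mu-\nu)r\sim\nu r$, formula (18) becomes

$$\sum_{u<v}|n_{uv}-4r/t|=o(N).$$

The inequality $|\sqrt x-\sqrt y|\le|x-y|/\sqrt y$ now gives $\sum_{u<v}\sqrt{n_{uv}}\sim t\sqrt N$. The second assertion follows from (16). ∎

## 5. Asymptotically optimal designs

Colour a plot black if $p=i+j$ is even, and white otherwise. A *window* is a $2\times2$ square of plots.

### 5.1. Argyle designs

In this section $t^3/r\to\infty$, and $k$ is an odd integer nearest to $k_c$. Thus

$$k=o(t),\qquad k\sqrt N=o(N/k).\tag{19}$$

The *black cell* $(\alpha,\beta)$ consists of the black plots with $\lfloor p/2k\rfloor=\alpha$ and $\lfloor q/2k\rfloor=\beta$. The *white cell* $(\alpha,\beta)$ consists of the white plots with $\lfloor(p+k)/2k\rfloor=\alpha$ and $\lfloor(q+k)/2k\rfloor=\beta$. These two cells are called *partners*.

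Each cell is a diamond of $k^2$ plots, and $4k$ diagonals leave it. It is adjacent to four cells of the other colour, including its partner. The links between two adjacent cells form a $k\times k$ square in the lattice of Section 3.2. Their total weight is $\nu k^2/4+O(1)$, and they bound $(k-1)^2/2$ windows.

An *argyle design* is constructed as follows.

*Step 1.* Retain the pairs of partners that consist entirely of inner plots. Let $n$ be the number of retained cells, and put $m=\lfloor n/t\rfloor$.

*Step 2.* Give each treatment a quota of $m$ or $m+1$ cells, with total $n$. Allocate the retained cells uniformly at random subject to these quotas.

*Step 3.* Share the other plots between the treatments as equally as possible.

There are $O(k\sqrt N)$ plots in Step 3. Hence $m\sim r/k^2$, which is of order $k$, and $r_u=r+O(k^2)$.

An *arc* is an ordered pair of adjacent retained cells. Denote by $S$ the symmetric matrix whose entry $S_{uv}$ is the number of arcs with treatments $(u,v)$.

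**Lemma 6.** *We have $\operatorname{tr}S=O_P(m)$, $\operatorname{tr}S^2\le4n+O_P(m^2)$ and $\operatorname{tr}S^4=O_P(m^2t+m^4)$.*

*Proof.* The trace of $S^j$ counts the $j$-tuples of arcs $(e_i,e_i')$ such that cells $e_i'$ and $e_{i+1}$ have the same treatment for all $i$ modulo $j$. Fix a tuple, and let $V$ be the set of its cells. Suppose that its arcs form $\alpha$ connected components, and that the required equalities divide $V$ into $|V|-\beta$ parts. For $j\le4$, there are $O(n^\alpha)$ tuples with $\alpha$ components, and the equalities hold with probability $O(t^{-\beta})$.

Form a bipartite multigraph whose vertices are the components and the parts, with one edge for each cell in $V$. The tuple traces a closed walk through all of this multigraph, so it is connected. Therefore $\beta\ge\alpha-1$, with equality only for a tree.

The tuples with $\beta\ge\alpha$ contribute $O(m^j)$ to the expectation. In the case of a tree, the walk enters and leaves each component by different edges, so it must pass through each component at least twice. Thus $\alpha\le j/2$. This is impossible for $j=1$. For $j=2$, it forces the two arcs to be reverses of each other, and there are at most $4n$ such tuples. For $j=4$, the expected contribution is $O(n^\alpha t^{1-\alpha})=O(m^2t)$. Markov's inequality completes the proof. ∎

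**Proposition 7.** *The argyle design satisfies $\Delta_c\le\{1+o_P(1)\}\psi_c$.*

*Proof.* Put $\xi=\nu k^2/(4\mu r)$, which is of order $1/k$, and write

$$E=\bar M-I=-\xi S+R .$$

By (3), $R$ is the sum of two symmetric matrices. The first comes from the terms that involve a plot of Step 3. Its absolute row sums are $O(1)$, and the sum of its absolute entries is $O(k\sqrt N/r)=o(t/k)$. The second comes from the differences $r_u-r$, the diagonals between retained cells and the $O(1)$ errors in the weights. Its absolute row sums are $O(1/k)$. Hence $R$ has bounded operator norm, and $\operatorname{tr}R^2=o(t/k)$.

We have $U\le2kn+O(k\sqrt N)$, $L\le k^2\operatorname{tr}S+O(k\sqrt N)$ and $nk^2\le N$. So (5), (19) and Lemma 6 give

$$-\operatorname{tr}E\le\frac{4\gamma t}{\mu k}+o_P(t/k),\qquad\operatorname{tr}E^2\le\frac{\nu^2k^2t}{4\mu^2r}+o_P(t/k).$$

Also,

$$\xi^3\operatorname{tr}|S|^3\le(\xi^2\operatorname{tr}S^2)^{1/2}(\xi^4\operatorname{tr}S^4)^{1/2}=o_P(t/k),$$

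and $\operatorname{tr}|R|^3=o(t/k)$. The triangle inequality for the Schatten 3-norm gives $\operatorname{tr}|E|^3=o_P(t/k)$.

By (2), the eigenvalues of $\bar M$ are bounded away from zero. Taylor's formula therefore yields

$$tG_c=-\operatorname{tr}E+\kappa_c\operatorname{tr}E^2+O(\operatorname{tr}|E|^3)\le\frac{6\gamma t}{\mu k_c}+o_P(t/k).$$

The result follows from (10) and (11). ∎

### 5.2. Tartan designs

In this section $t^3/r$ is bounded. Every pair of treatments will occupy one chessboard region. Put $\omega=2r/(t-1)$, and let $k$ be the largest even integer with $k^2/2\le\omega$. Then $k\to\infty$, $\omega-k^2/2=O(k)$, and $tk$ is of order $\sqrt N$.

A *tile* is a set of plots with given values of $\lfloor p/k\rfloor$ and $\lfloor q/k\rfloor$. A complete tile has $k^2/2$ plots, and $O(t)$ tiles meet the border. Fix a positive integer $s$, and group the tiles into $s\times s$ *panels*. If $s\ge2$, we assume that $t\to\infty$.

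A *tartan design* is constructed as follows.

*Step 1.* Form $\lfloor t/s\rfloor$ disjoint groups of $s$ treatments. Choose $P=\lfloor(1-1/s)t^2/(2s^2)\rfloor$ different pairs of groups and $P$ complete panels. For $s=1$ we have $P=0$. For $s\ge2$ the choice is eventually possible, since at least $\{1-o(1)\}t^2/(2s^2)$ of each are available.

*Step 2.* In the panel for the groups $\{u_1,\dots,u_s\}$ and $\{v_1,\dots,v_s\}$, give $u_\alpha$ to the black plots and $v_\beta$ to the white plots of tile $(\alpha,\beta)$.

*Step 3.* List the remaining plots tile by tile, in lexicographic order of $(p,q)$ within each tile. Cut the list into runs of lengths as equal as possible, one for each unused pair of treatments. In each run, give one treatment of the pair to the black plots and the other to the white plots.

**Proposition 8.** *For $s=1$, the tartan design satisfies $\Delta_A=O\{(t/r)^{1/2}\}$. For fixed $s\ge2$ and $t\to\infty$, it satisfies*

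$$\Delta_A\le\{2\gamma/\mu+O(1/s)+o(1)\}(t/r)^{1/2}.$$

*Proof.* The *regions* are the tiles of Step 2 and the runs of Step 3. There are $O(t^2/s)$ runs. Each region has $\omega+O(sk)$ plots, and this number eventually lies between $k^2/2$ and $k^2$. So a run meets at most three complete tiles, and a tile meets at most two runs.

Call a plot *exposed* if it is on the border or if one of its eight neighbours is in another region. The intersection of a region with a tile has $O(k)$ exposed plots. Hence the $t-1$ regions that contain a given treatment have $O(tk)$ exposed plots in all. Counting the links that leave a region shows that its numbers of black and white plots differ by at most its number of exposed plots.

In the region for $\{u,v\}$, an unexposed plot with treatment $u$ contributes $\mu$ to $M_{uu}$ and $-\nu$ to $M_{uv}$. Therefore

$$M=M_0+E,\qquad M_0=\mu rI-\frac{\nu r}{t-1}(J-I),$$

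where the absolute row sums of $E$ are $O(stk)=O(sr/k)$. The matrix $M_0$ has eigenvalue $\lambda$ on contrasts and $(\mu-\nu)r$ on $\mathbf 1$. Expanding $M^{-1}$ about $M_0^{-1}$ gives

$$e^{\Delta_A}=1-\frac{\operatorname{tr}(QE)}{(t-1)\lambda}+O(s^2/k^2).$$

By (5), $\operatorname{tr}E=-2\gamma U+O(L+B)$. Also, $\mathbf 1'E\mathbf 1=\mathbf 1'W\mathbf 1-(\mu-\nu)N=O(B)$. Hence

$$\Delta_A\le\frac{2\gamma U+O(L+B)}{(t-1)\lambda}+O(s^2/k^2).\tag{20}$$

For $s=1$ we have $U+L+B=O(t^2k)$, which proves the first assertion.

Let $s\ge2$. Inside a panel there are no like links. There are at most $s^2k$ unlike diagonals, because crossing the side of a tile changes the treatment of only one colour. The sides of the panels and the runs account for $O(t^2k/s+tk)$ further unlike diagonals and like links. So

$$U\le\{1/2+O(1/s)+o(1)\}t^2k,\qquad L+B\le\{O(1/s)+o(1)\}t^2k.$$

Since $k\sim2(r/t)^{1/2}$ and $(t-1)\lambda\sim\mu N$, the second assertion follows from (20). ∎

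### 5.3. The optimal loss

Denote by $\Delta_c^*$ the minimum of $\Delta_c(d)$ over all designs for the given field and number of treatments.

**Theorem 9.** *Let $c\in\{A,D\}$ and $r\to\infty$.*

*(i) Uniformly in $t\ge2$, the loss $\Delta_c^*$ lies between two positive constant multiples of $\min\{(t/r)^{1/2},r^{-1/3}\}$.*

*(ii) If $t\to\infty$ and $t^3/r\to0$, then*

$$\Delta_c^*\sim\frac{2\gamma}\mu\Bigl(\frac tr\Bigr)^{1/2}.$$

*This value is attained asymptotically by tartan designs in which $s\to\infty$ sufficiently slowly.*

*(iii) If $t^3/r\to\infty$, then*

$$\Delta_c^*\sim3\Bigl(\frac{\kappa_c\gamma^2\nu^2}{\mu^4r}\Bigr)^{1/3}.$$

*This value is attained asymptotically, in probability, by argyle designs.*

*Proof.* Part (iii) follows from Propositions 4 and 7. Part (ii) follows from Propositions 5 and 8, since $\Delta_A\ge\Delta_D$. If (i) failed, it would fail along a sequence for which $t^3/r$ is bounded or tends to infinity. The first case is excluded by Propositions 5 and 8, and the second by (iii). ∎

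In case (iii) we have $k_D=2^{1/3}k_A$. By (12), no design is both A- and D-optimal once $r$ is large. In particular, there is then no universally optimal design.

### 5.4. The model with row and column effects

We now add fixed row and column effects to model (1). Let $Z$ be their incidence matrix. The information matrix becomes $\widetilde C=M-\Lambda$, where $\Lambda=X'WZ(Z'WZ)^-Z'WX$. Equivalently,

$$\tau'\widetilde C\tau=\min_{z\in\operatorname{span}Z}(X\tau-z)'W(X\tau-z).\tag{21}$$

Losses are defined as before, with the same value of $\lambda$.

**Proposition 10.** *Part (iii) of Theorem 9 remains true when $C$ is replaced by $\widetilde C$.*

*Proof.* Since $\widetilde C\le C$, the lower bound still holds. For the argyle design, we shall show that there is a constant $\delta>0$ such that

$$\operatorname{tr}\Lambda=o_P(N/k),\qquad\Pr(\widetilde C\ge\delta rQ)\to1 .\tag{22}$$

Given (22), both $M$ and $\widetilde C+\mu rJ/t$ are bounded below by a constant multiple of $rI$, with probability tending to one. Their difference has trace norm at most $\mu r+\operatorname{tr}\Lambda=o_P(N/k)$. So replacing the first matrix by the second changes $G_c$ by $o_P(1/k)$. The eigenvalues of the second matrix are $\mu r$ and the nontrivial eigenvalues of $\widetilde C$. The result then follows from the proof of Proposition 7.

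To bound the trace, let $P_1$ and $P_2$ be the projections that take row means and column means. By (2),

$$\Lambda\le(\mu-\nu)^{-1}X'W(P_1+P_2)WX.$$

The entries of $W(P_1+P_2)W$ are $O(N^{-1/2})$. They vanish unless the two plots are within two rows or within two columns of each other. We count such pairs of plots that have equal treatments.

- There are $O(Nk)$ pairs that involve a plot of Step 3.
- There are $O(Nk)$ pairs inside a single cell.
- The expected number in two different retained cells is $O(N^{3/2}/t)$.

Hence $\operatorname{tr}\Lambda=O_P(k\sqrt N+N/t)$, which is $o_P(N/k)$ by (19).

For the second part of (22), note that the interaction contrast of a window vanishes on $\operatorname{span}Z$. For a window between partners with treatments $u$ and $v$, its value on $X\tau$ is $\pm2(\tau_u-\tau_v)$. Each plot is in at most four windows, so (2) and (21) give

$$\tau'\widetilde C\tau\ge\frac{(\mu-\nu)(k-1)^2}8\sum_{\text{partners}}(\tau_u-\tau_v)^2 .\tag{23}$$

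The sum is the Laplacian form of a multigraph on the treatments, with degrees at most $m+1$. We bound its expansion by a union bound, as for random regular graphs [Bollobás (1988)].

Consider a set of $s$ treatments that have $j\le n/2$ cells in all. These cells form a uniformly random $j$-set. The number of $j$-sets that separate exactly $i$ pairs of partners is at most

$$\binom{n/2}{(j-i)/2}\binom ni\le\binom nj^{1/2}\binom ni .$$

Since $n/j\ge2$, there is an absolute constant $\epsilon>0$ such that

$$\sum_{i\le\epsilon j}\binom ni\le\{en/(\epsilon j)\}^{\epsilon j}\le(n/j)^{j/4}.$$

So the probability that at most $\epsilon j$ pairs are separated is at most $(n/j)^{-j/4}\le(n/j)^{-ms/4}$. As $n/j\ge\max\{2,t/(2s)\}$, we have $\binom ts\le(n/j)^{4s}$. The probability that this happens for some set is therefore at most $\sum_{s\ge1}2^{-(m/4-4)s}$, which tends to zero.

Taking complements when necessary, we see that, with probability tending to one, at least $\epsilon ms$ edges leave every set of $s\le t/2$ treatments. Cheeger's inequality states that a multigraph with maximum degree at most $m+1$ and edge expansion $\iota$ has second smallest Laplacian eigenvalue at least $\iota^2/\{2(m+1)\}$; see Hoory, Linial and Wigderson (2006). Here $\iota\ge\epsilon m$ and $mk^2\sim r$, so (23) gives the second part of (22). ∎

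If the row and column effects are random with known variances, the information matrix lies between $\widetilde C$ and $C$. The same conclusion therefore holds.

## 6. Examples of efficient and inefficient designs

### 6.1. The argyle pattern

The following array shows part of the pattern for $k=3$. Letters denote black cells and digits denote white cells. Cells $B$ and $2$ are complete, and are joined by nine links.

$$\begin{pmatrix}
A&1&B&1&C&2&C&3\\
4&B&1&B&2&C&2&D\\
B&4&B&2&B&2&D&2\\
4&B&5&B&2&E&2&D\\
F&5&B&5&E&2&E&6
\end{pmatrix}$$

### 6.2. Classical layouts

By Theorem 9, $\Phi_c/\lambda\to1$ for optimal designs. If a proportion $\pi$ of the diagonals of a design are like, then (4) shows that its A- and D-efficiencies are at most

$$1-4\gamma(1-\pi)/\mu+o(1).$$

If no treatment occurs twice in a row or column, then each plot is on at most two like diagonals, so $\pi\le1/2+o(1)$. This applies to every Latin square. For layouts that keep the replicates of each treatment apart, $\pi=0$.

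The following table gives these limiting bounds and the constants in (11) when $\rho_1=\rho_2=\rho$.

| $\rho$ | 0.2 | 0.4 | 0.6 | 0.8 |
|---|---|---|---|---|
| Efficiency bound for Latin squares | 0.94 | 0.84 | 0.78 | 0.76 |
| Efficiency bound for $\pi=0$ | 0.87 | 0.68 | 0.56 | 0.51 |
| $k_A/r^{1/3}$ | 0.83 | 0.90 | 0.96 | 0.99 |
| $\psi_Ar^{1/3}$ | 0.23 | 0.54 | 0.68 | 0.74 |

By Proposition 10, the bound for Latin squares also holds when row and column effects are fitted.

### 6.3. Comments

The argyle and tartan designs are chosen for model (1), and they cluster the replicates of each treatment. We make no claim for them under other covariances, for instance when an independent error term is added.

Two questions remain within model (1). The first is the constant in Theorem 9 when $t$ is bounded or of order $r^{1/3}$. The second is the optimal design for fixed $r$, where the patches cannot be large and the expansion used in Proposition 7 does not apply.
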